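# Logarithmic Response Inequalities Beyond Steady States via Snapshot Information Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of a non-stationary Markov process, in units of its noise, is bounded by the square root of the dynamical activity or, for barrier perturbations, of the entropy production. We show that these bounds improve exponentially when the state is read at a limited number of times. For an $N$-state network with arbitrary rates, driving and preparation, the response-to-noise ratio of any observable of $k$ snapshots is at most $\sqrt k$ times a multiple of the $(N-2)$th power of the logarithm of the activity per snapshot. For barrier perturbations, entropy production can replace activity. We also derive two nonlinear response inequalities, one of which needs only the unperturbed activity. An explicit periodic protocol shows that the dependence on $k$ and the power of the logarithm are optimal.

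***Introduction.***—Living and synthetic systems often respond to their environment while they are relaxing or being driven. At steady state, response is constrained by network structure and size [1–3]. Beyond steady states, the general tool is the fluctuation-response inequality [4]. Zheng and Lu [5] used the Fisher metric of trajectories to bound the linear response by the square root of the dynamical activity, and the nonlinear response by a length in that metric. Related kinetic and thermodynamic bounds appear in Refs. [6–8]. Recent exact identities sharpen these bounds for arbitrary driving by removing the variance inherited from the initial state [9,10].

These trajectory bounds grow as a square root, and for an observer who follows every jump this growth is real. Yet many readouts report only the current state, such as whether a channel is open or a gene is on. A few states can retain little of a long trajectory, and the square-root bounds ignore this.

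In this work, we determine the optimal growth law for such readouts. Equations (8), (10) and (11) replace the square root by a power of a logarithm, and Eq. (19) shows that this power is attained.

The key is a bound, Eq. (7), on the jumps of the conditional mean of the observable, which takes at most $N$ values at a time. The exponent $N-2$ has a discrete precedent in the coin problem for branching programs [11–13], and our optimal protocol adapts the nested construction used there.

***Setup.***—Consider a Markov jump process $X_t$ on $N\ge2$ states during $[0,\tau]$. The rate from $x$ to $y$ is a bounded, piecewise continuous function $R_{yx}(t)$. The state probabilities obey $\dot{\boldsymbol p}=R(t)\boldsymbol p$, and $F_{yx}=R_{yx}p_x$ is the directed flux. At fixed initial distribution, a parameter $\xi$ changes the rates to

$$R_{yx}(t)\,e^{\xi a_{yx}(t)},\qquad |a_{yx}|\le1 .$$

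Let $\mathcal E$ be the set of perturbed directed edges. Their activity and the total entropy production are

$$\mathcal A=\int_0^\tau\sum_{\mathcal E}F_{yx}\,dt,\qquad \Sigma=\int_0^\tau\sum_{x<y}(F_{yx}-F_{xy})\ln\frac{F_{yx}}{F_{xy}}\,dt. \tag{1}$$

A *barrier perturbation* has $a_{yx}=a_{xy}$. Whenever $\Sigma$ is used, opposite rates are assumed to vanish together and otherwise to have a bounded log-ratio. Then, with $H$ the Shannon entropy,

$$\Sigma=H(X_\tau)-H(X_0)+\int_0^\tau\sum_{x\ne y}F_{yx}\ln\frac{R_{yx}}{R_{xy}}\,dt. \tag{2}$$

Fix times $0=t_0<t_1<\dots<t_k=\tau$. A *$k$-snapshot observable* $Q$ is any function of the record $(X_{t_0},\dots,X_{t_k})$. The letter $C$ denotes an absolute constant that may change between lines. It never depends on $N$ or on any other parameter.

***Information Geometry of Snapshots.***—Let $I$ be the Fisher information of the record with respect to $\xi$. The Cramér–Rao inequality states that

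$$(\partial_\xi\langle Q\rangle)^2\le I\operatorname{Var}[Q], \tag{3}$$

with equality when $Q$ is the score of the record. The trajectory metric [5] gives $I\le\mathcal A$. For barrier perturbations, the thermodynamic bound [8,9] gives $I\le\Sigma/2$.

The scores of successive steps of the record are uncorrelated, so

$$I=\sum_{i=1}^k\sum_xp_x(t_{i-1})\,I_i(x), \tag{4}$$

where $I_i(x)$ is the information in $X_{t_i}$ given $X_{t_{i-1}}=x$. It therefore suffices to study one final-time observable $Q=q(X_\tau)$.

Its conditional mean $u_x(t)=\langle Q\,|\,X_t=x\rangle$ obeys $\dot u_x=-\sum_yR_{yx}(u_y-u_x)$. Let primes refer to a second set of rates. Differentiating $\sum_xp_xu'_x$ in time gives

$$\langle Q\rangle'-\langle Q\rangle=\int_0^\tau\sum_{x\neq y}(R'_{yx}-R_{yx})\,p_x\,(u'_y-u'_x)\,dt. \tag{5}$$

In particular,

$$\partial_\xi\langle Q\rangle=\int_0^\tau\sum_{x\ne y}F_{yx}a_{yx}(u_y-u_x)\,dt. \tag{6}$$

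The square-root bounds follow from Eq. (6) because $\int\sum F_{yx}(u_y-u_x)^2dt\le\operatorname{Var}[Q]$ [9,10]. We will prove that on a finite network the variance controls every power above one.

**Variation inequality.** *There is an absolute constant $C_*\ge1$ such that, for $0<s\le1/2$,*

$$\mathcal V_s\equiv\int_0^\tau\sum_{x\ne y}F_{yx}|u_y-u_x|^{1+s}dt\le C\Big(\frac{C_*}{s}\Big)^{N-2}\operatorname{Var}[Q]^{(1+s)/2}. \tag{7}$$

The right-hand side involves no rates, duration or mixing time.

***Linear Response Beyond Stationarity.***—For a sufficiently large absolute constant $C_0$, define

$$\Phi_N(w)=C_0\Big[C_0\Big(1+\frac{\ln(1+w)}{N}\Big)\Big]^{N-2}.$$

The *first central result* is that every $k$-snapshot observable satisfies

$$\boxed{\;|\partial_\xi\langle Q\rangle|\le\sqrt{k\operatorname{Var}[Q]}\;\,\Phi_N(\mathcal A/k).\;} \tag{8}$$

*For barrier perturbations, Eq. (8) also holds with $\Sigma$ in place of $\mathcal A$.* The score has zero mean given $X_0$, so $\operatorname{Var}[Q]$ may be replaced by $\langle\operatorname{Var}[Q|X_0]\rangle$, as in Refs. [9,10].

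To derive Eq. (8), put $\kappa=1+1/s\ge3$ and $K=C(C_*\kappa)^{N-2}$. For a final-time observable, Hölder's inequality and Eqs. (6) and (7) give

$$|\partial_\xi\langle Q\rangle|\le\mathcal V_s^{1/(1+s)}\mathcal A^{1/\kappa}\le K\sqrt{\operatorname{Var}[Q]}\,\mathcal A^{1/\kappa}.$$

Apply this to interval $i$ started in state $x$, with activity $\mathcal A_i(x)$. Maximizing over $Q$ yields $I_i(x)\le K^2\mathcal A_i(x)^{2/\kappa}$. Equation (4) and Jensen's inequality then give

$$I\le kK^2(\mathcal A/k)^{2/\kappa}. \tag{9}$$

With $\kappa=3+N^{-1}\ln(1+\mathcal A/k)$, we have $(\mathcal A/k)^{1/\kappa}\le e^N$, and Eq. (8) follows.

For a barrier perturbation, write $J=F_{yx}-F_{xy}$ and $T=F_{yx}+F_{xy}$. The integrand of Eq. (6) becomes $\sum_{x<y}T\,(a_{yx}J/T)(u_y-u_x)$. Apply Hölder's inequality with weight $T$, and use

$$T|J/T|^\kappa\le J^2/T\le\tfrac12J\ln(F_{yx}/F_{xy}).$$

This gives $I_i(x)\le K^2\Sigma_i(x)^{2/\kappa}$, where $\Sigma_i(x)$ is the entropy production of interval $i$ started in $x$. By Eq. (2),

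$$\sum_{i,x}p_x(t_{i-1})\Sigma_i(x)=\Sigma+H(X_0)-H(X_\tau)+\sum_iH(X_{t_i}|X_{t_{i-1}})\le\Sigma+k\ln N.$$

Thus Eq. (9) holds with $\Sigma/k+\ln N$ in place of $\mathcal A/k$. For $\kappa=3+N^{-1}\ln(1+\Sigma/k)$, the $\kappa$th root of this quantity is at most $e^{2N}$. This proves the thermodynamic form.

***Nonlinear Responsiveness Relations.***—Let $R'$ differ from $R$ only on $\mathcal E$, with $e^{-\epsilon}R_{yx}\le R'_{yx}\le e^{\epsilon}R_{yx}$. The *second central result* consists of two inequalities valid for every $\epsilon>0$.

*For any $k$-snapshot observable, with $W=\int_0^\tau\sum_{\mathcal E}\max(R_{yx},R'_{yx})\,dt$,*

$$\arctan\frac{|\langle Q\rangle'-\langle Q\rangle|}{\sqrt{\operatorname{Var}[Q]}+\sqrt{\operatorname{Var}'[Q]}}\le\frac{\epsilon\sqrt k}{2}\,\Phi_N(W/k). \tag{10}$$

*For any final-time observable with values in $[0,1]$,*

$$|\langle Q\rangle'-\langle Q\rangle|\le\epsilon\,\Phi_N(\mathcal A), \tag{11}$$

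*where $\mathcal A$ is the activity of the unperturbed process alone.*

For constant rates, the explicit bound in Ref. [5] on the left side of Eq. (10) is $\sqrt\tau\sum|\sqrt{R'_{yx}}-\sqrt{R_{yx}}|$. It becomes vacuous at times of order $\epsilon^{-2}$. For $k=1$, fixed $N\ge3$ and small $\epsilon$, Eq. (10) remains informative until $\ln\tau$ is of order $\epsilon^{-1/(N-2)}$.

Equation (10) follows from the spherical argument of Ref. [5], applied to the record. Join $R$ to $R'$ by $Re^{\xi a}$, with $a=\epsilon^{-1}\ln(R'/R)$ and $0\le\xi\le\epsilon$. The activity is at most $W$ along this path. The square root of the record distribution $\pi$ moves on the unit sphere with speed $\sqrt{I(\xi)}/2$. Hence $\vartheta=\arccos\sum\sqrt{\pi\pi'}$ is at most the right side of Eq. (10). Nishiyama's inequality [14] states that $\cos\vartheta\le(1+d^2)^{-1/2}$, where $d$ is the argument of the arctangent. Therefore $\arctan d\le\vartheta$.

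Equation (11) is proved at the end of the next section.

***Multiscale Proof of the Response Relations.***—We regard the states as masses $p_x$ at moving positions $u_x$ on a line. A window lying on one side of their mean misses at least one state, which permits an induction on the number of states. Restricting to a window breaks conservation of mass, so we work in a class of systems that allows such errors.

*Step 1: flows.* A *flow* on $[t_-,t_+]$ consists of absolutely continuous masses $m_x\ge0$ and positions $z_x$, together with integrable fluxes $G_{yx}\ge0$. A state is *occupied* if $m_x>0$. Almost everywhere, fluxes must vanish unless both ends are occupied. The *defects* are

$$\alpha_x=\dot m_x-\sum_y(G_{xy}-G_{yx}),\qquad \beta_x=m_x\dot z_x+\sum_yG_{yx}(z_y-z_x).$$

An absolutely continuous function has zero derivative almost everywhere on its zero set. Hence the defects vanish almost everywhere on unoccupied states. For the same reason, empty states of the Markov process receive no flux almost everywhere. Thus $(p,u,F)$ is a flow, and its defects are zero.

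For a $C^2$ function $f$, let $B_f(z,z')=f(z')-f(z)-f'(z)(z'-z)$. Direct differentiation gives

$$\frac{d}{dt}\sum_xm_xf(z_x)=\sum_{x\ne y}G_{yx}B_f(z_x,z_y)+\sum_x[\alpha_xf(z_x)+\beta_xf'(z_x)]. \tag{12}$$

With $M=\sum_xm_x$, define

$$\mathcal V_s=\int\sum G_{yx}|z_y-z_x|^{1+s}dt,\qquad \mathcal D_\rho=\rho M(t_-)+\rho M(t_+)+\int\sum_x(\rho|\alpha_x|+|\beta_x|)\,dt.$$

We also use

$$h_r(z)=\sqrt{z^2+r^2}-r,\qquad E_r=\int\sum G_{yx}B_{h_r}(z_x,z_y)\,dt.$$

The function $h_r$ is convex, with $|h_r'|\le1$ and $0\le h_r\le\min(|z|,z^2/2r)$. On $[-4r,4r]$ it satisfies $h_r''\ge1/(Cr)$. Consequently,

$$|z'-z|^{1+s}\le Cr^sB_{h_r}(z,z')\quad\text{if }|z|,|z'|\le4r\text{ and }|z'-z|\ge r/5. \tag{13}$$

*Step 2: localization.* A *cutoff at scale $r$* is $\omega(z)=\eta(z/r)$. Here $\eta$ belongs to a fixed finite list of $C^2$ functions with values in $[0,1]$ that vanish outside $(-4,4)$. Write $\omega_x=\omega(z_x)$ and $\omega'_x=\omega'(z_x)$.

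The localized flow has the same positions and has masses $\tilde m_x=\omega_xm_x$. Its fluxes are $\tilde G_{yx}=\omega_yG_{yx}$ if $\omega_x>0$, and zero otherwise. We claim that

$$\tilde{\mathcal D}_{8r}\le C\Big[E_r+r\tilde M(t_-)+r\tilde M(t_+)+\int\sum_x(r|\alpha_x|+|\beta_x|)\,dt\Big]. \tag{14}$$

Where $\omega_x=0$, also $\omega'_x=0$, and the new defects vanish. Where $\omega_x>0$, substitution gives

$$\begin{aligned}
\tilde\alpha_x&=\omega_x\alpha_x+\omega'_x\beta_x+\sum_yG_{yx}B_\omega(z_x,z_y)+\sum_{y:\,\omega_y=0}G_{xy}B_\omega(z_y,z_x),\\
\tilde\beta_x&=\omega_x\beta_x+\sum_yG_{yx}(\omega_y-\omega_x)(z_y-z_x).
\end{aligned}$$

By Taylor's formula, $|f''|\le Ch_r''$ implies $|B_f|\le CB_{h_r}$. This applies to $f=r\omega$. It also applies to $f(z)=(\omega(z)-\omega_x)(z-z_x)$, because $|z_x|<4r$. For the latter function, $B_f(z_x,z_y)=(\omega_y-\omega_x)(z_y-z_x)$. Summing over $x$ and using $|\omega'|\le C/r$ proves Eq. (14).

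*Step 3: induction.* Suppose that at each time at most $n$ states are occupied and their positions differ by at most $\rho$. We show that, for $0<s\le1/2$,

$$\mathcal V_s\le(C_*/s)^{n-1}\rho^s\mathcal D_\rho. \tag{15}$$

For $n=1$ there is no flux. Let $n\ge2$, and assume Eq. (15) for $n-1$.

We may assume $M>0$ throughout. Otherwise, exhaust each component of $\{M>0\}$ by compact intervals and add the bounds. The additional endpoint masses tend to zero.

By Eq. (12), the mean position $c=\sum m_xz_x/M$ obeys

$$M\dot c=\sum_x[\alpha_x(z_x-c)+\beta_x].$$

Replacing $z_x$ by $z_x-c$ changes $\beta_x$ by $-m_x\dot c$, so it at most doubles $\mathcal D_\rho$. We may therefore take $c=0$, and then occupied states have $|z_x|\le\rho$. Equation (12) with $f=h_r$ now gives $E_r\le\mathcal D_\rho$ for every $r$.

Let $\eta_+$ equal one on $[1/4,2]$ and vanish outside $(1/8,4)$, and put $\eta_-(z)=\eta_+(-z)$. Use both cutoffs at each scale $r=2^{-j}\rho$, $j\ge0$. Since the mean is zero, each localized flow has at most $n-1$ occupied states. Their positions differ by at most $8r$, and Eq. (14) gives $\tilde{\mathcal D}_{8r}\le C\mathcal D_\rho$.

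Each nonzero jump $\Delta=z_y-z_x$ falls into one of two cases.

- If $|\Delta|<|z_x|/2$, choose $r$ with $r/2<|z_x|\le r$. One cutoff equals one at both ends, so its localized flow contains the full flux.
- If $|\Delta|\ge|z_x|/2$, choose $r$ with $r/2<|\Delta|\le r$. Both ends lie in $[-3r,3r]$, so Eq. (13) applies.

The induction hypothesis thus yields

$$\mathcal V_s\le C(C_*/s)^{n-2}\mathcal D_\rho\sum_{j\ge0}(2^{-j}\rho)^s\le\frac{2C}{s}(C_*/s)^{n-2}\rho^s\mathcal D_\rho,$$

where we used $1-2^{-s}\ge s/2$. The constant $C$ here is independent of $C_*\ge1$. Taking $C_*\ge2C$ closes the induction.

*Step 4: proof of Eq. (7).* Applying Eq. (15) directly would give the exponent $N-1$. Conservation of probability saves one power and brings in the variance.

Use the flow $(p,z,F)$ with $z_x=u_x-\langle Q\rangle$. It has zero mean and zero defects. By Eq. (12), $v(t)=\sum_xp_xz_x^2$ satisfies

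$$\dot v=\sum F_{yx}(z_y-z_x)^2,\qquad v(\tau)=\operatorname{Var}[Q]. \tag{16}$$

Times with $v=0$ contribute nothing to $\mathcal V_s$. For each $b=2^{-i}\sqrt{\operatorname{Var}[Q]}$, $i\ge0$, consider the time interval on which $b/2\le\sqrt v\le b$, and put $r_0=b/8$.

On this interval, use a central cutoff at scale $r_0$ that equals one on $[-2r_0,2r_0]$. Also use $\eta_\pm$ at the scales $r=2^jr_0$, $j\ge1$. The central cutoff misses a state because some $|z_x|\ge\sqrt v\ge4r_0$. Each of the others misses a state because the mean is zero. Hence Eq. (15) applies to every localized flow with $n=N-1$.

Equation (12) gives $E_r\le b^2/2r$. We also have $\tilde M\le64b^2/r^2$, by Chebyshev's inequality for $\eta_\pm$ and trivially for the central cutoff. Equation (14) therefore gives $\tilde{\mathcal D}_{8r}\le Cb^2/r$.

By Eq. (16), jumps with $|\Delta|\ge r_0/2$ contribute at most $(r_0/2)^{s-1}b^2$. Any smaller jump is fully contained in a localized flow: the central one if $|z_x|\le r_0$, and otherwise one with $r/2<|z_x|\le r$. Since $s\le1/2$, the interval contributes at most

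$$Cb^{1+s}+C(C_*/s)^{N-2}b^2\sum_{j\ge0}(2^jr_0)^{s-1}\le C(C_*/s)^{N-2}b^{1+s}.$$

Summing over $i$ proves Eq. (7). ∎

*Step 5: proof of Eq. (11).* We may assume $\epsilon\le1$, since otherwise the claim is trivial. Use the mixed flow $(p,u',F)$, which has $\alpha_x=0$ and

$$\beta_x=\sum_y(R_{yx}-R'_{yx})\,p_x\,(u'_y-u'_x).$$

Put $\mathcal B=\int\sum_x|\beta_x|\,dt$. Equation (5), the bound $|R'_{yx}-R_{yx}|\le2\epsilon R_{yx}$, and Hölder's inequality give

$$|\langle Q\rangle'-\langle Q\rangle|\le\mathcal B\le2\epsilon\,\mathcal V_s^{1/(1+s)}\mathcal A^{1/\kappa}, \tag{17}$$

where $\mathcal V_s$ now refers to the mixed flow.

Earlier values of $u'$ are averages of later ones. The intervals $[\min_xu'_x,\max_xu'_x]$ are therefore nested and grow with time. For each $r=0.9^i$, $i\ge0$, consider the time interval on which their length lies in $[0.9r,r]$. After a constant shift, all positions there lie in $[0,r]$. At each time the lowest is at most $0.1r$ and the highest is at least $0.9r$.

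Take one cutoff that equals one on $[0,0.6r]$ and vanishes above $0.8r$. Take a second that equals one on $[0.4r,r]$ and vanishes below $0.2r$. Each misses a state, and every jump shorter than $r/5$ is fully contained in one of the two localized flows. Longer jumps obey Eq. (13).

Let $\mathcal B_i$ be the contribution of this time interval to $\mathcal B$. Equation (12) gives $E_r\le r+\mathcal B_i$. By Eqs. (13)–(15), the interval contributes at most $C(C_*/s)^{N-2}r^s(r+\mathcal B_i)$ to $\mathcal V_s$. Each time lies in at most two such intervals, so

$$\mathcal V_s\le K(1+\mathcal B),\qquad K=C(C_*\kappa)^{N-2}\ge1. \tag{18}$$

Equations (17) and (18) give $\mathcal B\le\gamma(1+\mathcal B)$ with $\gamma=2\epsilon K\mathcal A^{1/\kappa}$. If $\gamma\le1/2$, then $\mathcal B\le2\gamma$. If $\gamma>1/2$, the response is at most $1<2\gamma$. Choosing $\kappa=3+N^{-1}\ln(1+\mathcal A)$ proves Eq. (11). ∎

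***Discussion: Trajectory, Memory and Size Bounds.***—Equation (8) limits when the trajectory bound can be saturated. At fixed $N$, the ratio $I/\mathcal A$ tends to zero as $\mathcal A/k\to\infty$, uniformly over all rates and protocols. An observer who retains a fixed fraction of $\mathcal A$ must therefore take a number of snapshots proportional to $\mathcal A$.

The closest earlier results concern read-once branching programs. Building on Brody and Verbin [11], Steinberger [12] showed that a program of constant width $N$ and length $n$ needs a coin bias of order $(\ln n)^{-(N-2)}$ to detect it, and that this is tight. Steinke, Vadhan and Wan [13] proved the corresponding first-order Fourier bound.

Those results concern bounded outputs and count every clock step. For a jump process, the number of steps is set by the duration and the fastest rate, which neither $\mathcal A$ nor $\Sigma$ controls. Equation (8) counts only the transitions that occur on perturbed edges, or only the dissipation. It is also normalized by the variance, so it bounds the Fisher information itself. Our proof does not use their random restrictions. The idea of summing adjustable powers of gaps comes from Chazelle's $s$-energy for averaging systems [15].

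We have not optimized $C_0$, and the proof gives a large value. Equation (8) thus improves on the square-root bounds at large $\mathcal A/k$ or $\Sigma/k$, and otherwise the smaller bound should be used. For two states the constant is explicit. There $v=p_1p_2(u_1-u_2)^2$, and Eq. (16) gives

$$(F_{12}+F_{21})|u_1-u_2|=2\sqrt{p_1p_2}\,\frac{d\sqrt v}{dt}\le\frac{d\sqrt v}{dt}.$$

Hence $I\le k$ for every two-state protocol.

***Application: Design of an Optimal Readout.***—The logarithmic law is attainable. *There is an absolute constant $C_1$ with the following property. For all $N\ge3$, $k\ge1$ and $w\ge e^{C_1N}$, some periodic protocol has $\mathcal A,\Sigma\le kw$ and*

$$I\ge e^{-4}\,k\Big(\frac{\ln w}{C_1N}\Big)^{2(N-2)} \tag{19}$$

*for a constant barrier perturbation of a single edge.* By the equality case of Eq. (3), this matches both forms of Eq. (8), apart from an absolute constant in the base of the power.

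We first use ideal steps and fix $\lambda\ge1$. A *transfer* $x\to y$ moves all probability from $x$ to $y$. Define nested routines as follows.

- Routine $\mathsf G_2$ lets state 1 decay to state 2 at rate $e^\xi$ for a time $\lambda$.
- Routine $\mathsf G_{j+1}$ repeats the following $n_j$ times: run $\mathsf G_j$, transfer $1\to j+1$, and transfer $j\to1$.

Routine $\mathsf G_j$ acts only on states $1,\dots,j$. Started in state 1, it ends there with some probability $q_j$ and otherwise ends in state $j$. Thus

$$q_2=\exp(-\lambda e^\xi),\qquad q_{j+1}=(1-q_j)^{n_j}.$$

Put $\ell_j=|\partial_\xi\ln q_j|$ at $\xi=0$. Since $|\ln(1-q)|\le q/(1-q)$,

$$\ell_2=\lambda,\qquad\ell_{j+1}=\frac{n_jq_j}{1-q_j}\,\ell_j\ge|\ln q_{j+1}|\,\ell_j.$$

For $j+1<N$, choose the least $n_j$ giving $q_{j+1}\le e^{-\lambda}$ at $\xi=0$. At the last level, choose the least one giving $q_N\le e^{-1}$. Each repetition lowers $\ln q_{j+1}$ by less than one. Hence $q_j\ge e^{-\lambda-1}$ for $j<N$, and $q_N\ge e^{-2}$. It follows that

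$$|\partial_\xi q_N|\ge e^{-2}\lambda^{N-2},\qquad n_j\le1+\lambda e^{\lambda+1}\le e^{3\lambda}.$$

One period consists of transferring every other state to state 1 and then running $\mathsf G_N$. Each level multiplies the number of steps by at most $3n_j\le e^{5\lambda}$, so a period has $L\le e^{5\lambda N}$ steps.

We now realize these steps with finite dissipation. For a step $x\to y$, switch on only $R_{yx}=1$ and $R_{xy}=\delta\le1/e$. Keep them on for a time $\theta=\lambda$ in a decay, or $\theta=\ln(1/\delta)$ in a transfer. The perturbation is $a_{12}=a_{21}=1$. The step moves $x$ to $y$ with probability

$$P=\frac{1-e^{-(1+\delta)\theta}}{1+\delta},$$

and moves $y$ to $x$ with probability $\delta P$. On the perturbed edge, $\theta$ is replaced by $\theta e^\xi$.

In the maximum column-sum norm, each step matrix and its $\xi$-derivative have norm at most one at $\xi=0$. They differ from their ideal values by at most $C\delta\ln(1/\delta)$. By the product rule, the response over one period changes by at most $CL^2\delta\ln(1/\delta)$. This is below $e^{-2}/2$ when $\delta$ is a small absolute constant times $L^{-3}$.

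Take a snapshot after each of $k$ periods. The indicator of state 1 has variance at most $1/4$. Hence $I_i(x)\ge e^{-4}\lambda^{2(N-2)}$ for every $i$ and $x$.

The activity of a step is at most its duration. By Eq. (2), its entropy production is at most $\ln(1/\delta)+\ln N$. Both costs per period are therefore at most $e^{C_1\lambda N}$. Setting $\lambda=\ln w/(C_1N)$ and using Eq. (4) proves Eq. (19). ∎

This yields a design rule. For a three-state sensor read once, a large sensitivity-to-noise ratio $\chi=|\partial_\xi\langle Q\rangle|/\sqrt{\operatorname{Var}[Q]}$ toward a barrier change requires $\ln\Sigma$ of order $\chi$, and this suffices. The earlier thermodynamic bound requires only $\Sigma\ge2\chi^2$. With $N$ states, the optimal cost has $\ln\Sigma$ of order $N\chi^{1/(N-2)}$ once $\chi^{1/(N-2)}$ is large.

***Conclusion.***—For snapshot observables of finite Markov networks, the square-root response bounds can be replaced by logarithmic ones. The linear bounds hold in terms of activity or, for barrier perturbations, dissipation, and they are optimal among driven protocols up to a constant in the base. The nonlinear bounds remain informative for times stretched-exponentially long in the inverse perturbation strength. The upper bounds also cover constant rates, but we do not claim optimality within that smaller class. The exact leading coefficient for $N\ge3$ is left undetermined.
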